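\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}

\title{Word maps with one constant are dominant on all semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ and $v$ be elements of a free group with $wv\ne1$. We prove that the
map $x\mapsto w(x)\,a\,v(x)$ is dominant on every connected semisimple
algebraic group, in every characteristic, and for every choice of the
constant $a$.
\end{abstract}

\section{Introduction}

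Let $F$ be the free group on $x_1,\ldots,x_k$, and let $G$ be a connected
semisimple algebraic group over an algebraically closed field. A theorem of
Borel \cite{Bo} asserts that the word map $G^k\to G$ defined by a non-trivial
element of $F$ is dominant, that is, has Zariski dense image. Larsen \cite{La}
used this to show that word maps have large image in finite simple groups.

Much less is known when elements of $G$ are inserted in the word as constants,
since the image need no longer be a union of conjugacy classes. Gordeev,
Kunyavski\u\i\ and Plotkin \cite{GKP} showed that
$w_0a_1w_1\cdots a_mw_m$, where $w_i\in F$ and $w_0\cdots w_m\ne1$, is
dominant for all $(a_1,\ldots,a_m)$ in some dense open subset of $G^m$. This
gives no information about a prescribed choice of constants. Lower bounds for
the dimension of the image of a word map with constants were obtained by
Alekseev and Schneider \cite{AS}. Jacob and Rani \cite{JR} recently took up
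the problem of deciding when $wav$ is dominant for every value of the single
constant $a$. They showed that $wv\ne1$ is necessary and sufficient for
$\SL_2(\C)$, and that $wv\notin[F,F]$ is sufficient for $\SL_n(\C)$. Their work
leaves open the case $wv\in[F,F]$ for every $n\ge3$.

Theorem \ref{main} settles this problem for all semisimple groups. Borel's
theorem, which is used in the proof, is the case $a=1$.

\begin{theorem}\label{main}
Let $G\ne1$ be a connected semisimple algebraic group over an algebraically
closed field $K$, let $w,v\in F$, and let $a\in G$. Then the map
\[
\Phi_a:G^k\to G,\qquad x\mapsto w(x)\,a\,v(x),
\]
is dominant if and only if $wv\ne1$ in $F$.
\end{theorem}

\begin{corollary}\label{finite}
Let $\mathcal G$ be a split semisimple group scheme over $\Z$, and suppose that
$wv\ne1$. There is a constant $\delta>0$, depending only on $\mathcal G$, $w$
and $v$, such that
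\[
\bigl|\{w(x)\,a\,v(x):x\in\mathcal G(\F_q)^k\}\bigr|\ge\delta\,|\mathcal G(\F_q)|
\]
for all prime powers $q$ and all $a\in\mathcal G(\F_q)$.
\end{corollary}

\noindent
We prove Corollary \ref{finite} after the theorem. The image of a dominant map
contains a dense open set, and the product of two dense open subsets of $G$ is
$G$, so the theorem also gives the following.

\begin{corollary}
If $wv\ne1$ and $a,b\in G$, then every element of $G$ has the form
$w(x)\,a\,v(x)\,w(y)\,b\,v(y)$ with $x,y\in G^k$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

As in \cite{Bo}, we argue by induction using subgroups of maximal rank, and we
make use of a division algebra. In the absence of invariance under conjugation
we must also control the directions normal to the subgroup. This is done with
cocycles.

Suppose that a group $\Gamma$ acts linearly on a vector space $M$, and let
$x\in\Gamma^k$. A \emph{cocycle} is a map $c:F\to M$ satisfying
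\[
c(gh)=c(g)+g(x)\cdot c(h)\qquad(g,h\in F).
\]
A cocycle is determined by its values on the free generators, and these may be
chosen arbitrarily, so we identify the space of cocycles with $M^k$. For each
$m\in M$ the map $g\mapsto m-g(x)\cdot m$ is a cocycle, called a
\emph{coboundary}. Define
\[
J_{x,M}:M^k\to M^2,\qquad c\mapsto(c(w),c(v)).
\]
This map is given by a $2\times k$ matrix whose entries are the Fox derivatives
of $w$ and $v$, evaluated at $x$. For a rational module of an algebraic group,
its surjectivity is therefore an open condition on $x$.

Identify the tangent spaces of $G$ with its Lie algebra $\g$ by right
translation. A tangent vector to $G^k$ at $x$ is then a cocycle $c$ with values
in the adjoint module, and the product rule gives
\begin{equation}\label{diff}
(d\Phi_a)_x(c)=c(w)+\Ad(w(x)a)\,c(v).
\end{equation}

\begin{lemma}\label{normal}
Let $f:X\to Y$ be a morphism of smooth irreducible affine varieties, and let
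$X_0\subseteq X$ and $Y_0\subseteq Y$ be smooth irreducible closed subvarieties
with $f(X_0)\subseteq Y_0$. Let $Nf$ be the map induced by $df$ between the
total spaces of their normal bundles.
\begin{enumerate}
\item[\rm(i)] If $Nf$ is dominant, then so is $f$.
\item[\rm(ii)] If $f(X_0)$ is dense in $Y_0$, and $df$ induces a surjection of
normal spaces at some point of $X_0$, then $f$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $Y_0$ in $K[Y]$. By smoothness, the coordinate ring of
the normal bundle of $Y_0$ is $\bigoplus_{j\ge0}I^j/I^{j+1}$. The same
description applies to $X_0$, and $(Nf)^*$ is the map of graded rings induced
by $f^*$. Suppose that $0\ne\varphi\in K[Y]$ and $f^*\varphi=0$. By Krull's
intersection theorem, $\varphi\in I^j\setminus I^{j+1}$ for some $j\ge0$. The
class of $\varphi$ in $I^j/I^{j+1}$ is a non-zero element of the kernel of
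$(Nf)^*$. This proves (i).

In (ii), the map of normal spaces is surjective at all points of a dense open
subset of $X_0$. Hence $Nf$ is dominant, and (i) applies.
\end{proof}

For a field $L$, let $A(L)$ be the group of $3\times3$ matrices
$\left(\begin{smallmatrix}g&b\\0&1\end{smallmatrix}\right)$ with
$g\in\SL_2(L)$ and $b\in L^2$. Free groups acting on the real affine plane with
cyclic point stabilisers were constructed by Sat\^o \cite{Sa}. We need a
variant which holds in every characteristic, and obtain it by a ping-pong
argument.

\begin{lemma}\label{pingpong}
Let $K_0$ be an infinite field and let $L=K_0((t))$. There is a homomorphism
$F\to A(L)$ under which no two non-commuting elements of $F$ have a common
non-zero fixed vector in $L^3$.
\end{lemma}

\begin{proof}
For the $2k$ letters $s=x_i^{\pm1}$ choose distinct elements
$\lambda_s\in K_0$, and consider the row vectors
\[
\ell_s=(1,\lambda_s,\lambda_s^2),\qquad e=(0,0,1).
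\]
Any three of these $2k+1$ vectors are linearly independent. Represent the
letter $s$ by the matrix, also written $s$, for which
\[
\ell_s\,s=t^{-1}\ell_s,\qquad \ell_{s^{-1}}\,s=t\,\ell_{s^{-1}},\qquad e\,s=e.
\]
This matrix lies in $A(L)$, and inverse letters are represented by inverse
matrices. The matrix $ts$ has entries in $K_0[[t]]$. Modulo $t$, it projects
the space of row vectors onto $\langle\ell_s\rangle$ along
$\langle\ell_{s^{-1}},e\rangle$. So for each letter $r\ne s^{-1}$, the vector
$\ell_r(ts)$ is congruent modulo $t$ to a non-zero multiple of $\ell_s$. It
follows that for a reduced word $h=s_1\cdots s_m$ with $m\ge1$,
\[
t^m\ell_{s_1}h\equiv\gamma\,\ell_{s_m}\pmod t
\qquad\text{for some }\gamma\in K_0^*.
\]

Let $p\in L^3$ be a non-zero column vector, scaled to have entries in
$K_0[[t]]$ and to be non-zero modulo $t$. If $hp=p$, then multiplying the
congruence by $p$ gives $\ell_{s_m}p\equiv0\pmod t$. Since any three of the
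$\ell_s$ are independent, at most two letters occur as the last letter of a
non-trivial element of the stabiliser of $p$.

Now let $R\le F$ be generated by two non-commuting elements, so that $R$ is
free of rank $2$. Its core graph (see \cite{St}) has no vertex of valency $1$,
and has a vertex of valency at least $3$. Each edge at this vertex is the first
edge of a reduced closed path, and these edges carry distinct letters. Taking
inverses, we see that some conjugate of $R$ contains elements with three
distinct last letters. This conjugate fixes no non-zero vector, and hence
neither does $R$.
\end{proof}

\begin{lemma}\label{jac}
Suppose that $w$ and $v$ do not commute. There exists $x\in\SL_2(K)^k$ such
that $J_{x,M}$ is surjective for every finite-dimensional $\SL_2(K)$-module $M$
whose composition factors are all isomorphic to the natural module $K^2$.
\end{lemma}

\begin{proof}
The map $J_{x,M}$ is compatible with submodules and quotients, so it is enough
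to treat $M=K^2$. Suppose that $J_{x,M}$ is never surjective. This says that
certain minors vanish identically on $\SL_2^k$, so it remains true over every
extension of $K$. We may therefore assume that $K$ contains $L=K_0((t))$, where
$K_0$ is the algebraic closure of the prime field.

Let $D$ be a quaternion division algebra over $\mathbb Q$ if $K$ has
characteristic $0$, and over $\F_p((t))$ if $K$ has characteristic $p$. Embed
$D$ in $D\otimes K\cong M_2(K)$. The group $D^1$ of elements of reduced norm
$1$ is Zariski dense in $\SL_2(K)$ by \cite[Corollary 18.3]{Bo2}. As $w\ne1$,
Borel's theorem shows that
\[
\Delta=\{x\in(D^1)^k:w(x)\ne1\}
\]
is dense in $\SL_2(K)^k$.

Let $x\in\Delta$. Then $J_{x,M}$ is given by a $2\times k$ matrix over $D$.
Row and column operations over $D$ bring this matrix to diagonal form, so the
rank of $J_{x,M}$ over $K$ is even. The rank is less than $4$, and hence at
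most $2$. On the other hand $1-w(x)$ is a non-zero element of $D$, so is
invertible, and the images of the coboundaries already form a space of
dimension $2$. Thus for every cocycle $c$ there exists $m\in K^2$ with
\[
c(w)=m-w(x)m,\qquad c(v)=m-v(x)m.
\]
These equations say that $w$ and $v$ both fix the vector
$\left(\begin{smallmatrix}m\\1\end{smallmatrix}\right)$ under the homomorphism
\[
F\to A(K),\qquad g\mapsto\begin{pmatrix}g(x)&c(g)\\0&1\end{pmatrix}.
\]

The homomorphisms of this form with $x\in\Delta$ are dense in
$\Hom(F,A(K))=A(K)^k$, and the existence of a common non-zero fixed vector is a
closed condition. So $w$ and $v$ have such a vector under every homomorphism
$F\to A(K)$. For the homomorphism of Lemma \ref{pingpong} the vector is a
solution of linear equations over $L$, so can be chosen in $L^3$. This is a
contradiction.
\end{proof}

The next two lemmas extend arguments of Jacob and Rani \cite{JR} for
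$\mathrm{GL}_n(\C)$ and $\SL_2(\C)$ respectively. Fix a maximal torus $T$ of
$G$.

\begin{lemma}\label{commuting}
If $w$ and $v$ commute, $wv\ne1$ and $a\in T$, then $\Phi_a$ is dominant.
\end{lemma}

\begin{proof}
We have $w=z^i$ and $v=z^j$, where $1\ne z\in F$ and $i+j\ne0$. The word map of
$z$ is dominant by Borel's theorem, so it suffices to show that $f:G\to G$,
$f(y)=y^iay^j$, is dominant. The map $f$ sends $T$ onto $T$. Let $y\in T$ be
such that $\alpha(y)\ne1$ for all roots $\alpha$. By (\ref{diff}), $df_y$ acts
on the root space $\g_\alpha$ as multiplication by
\[
\frac{u^i-1+\alpha(a)\,(u^{i+j}-u^i)}{u-1},\qquad\text{where }u=\alpha(y).
\]
The numerator is a non-zero Laurent polynomial in $u$. Indeed, it is
$\alpha(a)(u^j-1)$ if $i=0$, and otherwise it has constant term $-1$. So for
suitable $y\in T$ all these scalars are non-zero, and Lemma \ref{normal}(ii)
applies with $X_0=Y_0=T$.
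\end{proof}

\begin{lemma}\label{rankone}
If $G=\SL_2(K)$, $wv\ne1$ and $a\in T$ is non-central, then $\Phi_a$ is
dominant.
\end{lemma}

\begin{proof}
Let $u=vw\ne1$, so that $\Phi_a^{-1}(1)=\{x:u(x)=a^{-1}\}$. The function
$\tr\,u(x)$ is non-constant by Borel's theorem, and $\SL_2(K)^k$ has no
non-constant invertible regular functions. Hence
\[
Z=\{x:\tr\,u(x)=\tr\,a\}
\]
is non-empty of dimension $3k-1$. As $\tr\,a\ne\pm2$, the word $u$ maps $Z$
equivariantly onto the conjugacy class of $a^{-1}$, which has dimension $2$.
The fibres of this map are isomorphic to one another, so have dimension $3k-3$.
Thus $\Phi_a$ has a non-empty fibre of dimension $3k-3$, and its image has
dimension $3$.
\end{proof}

For $n\ge3$ the group $\SL_n$ has no proper semisimple subgroup of maximal
rank, and Lemma \ref{normal}(ii) is not enough. Here we use part (i) of that
lemma.

\begin{lemma}\label{typeA}
Let $G=\SL_n(K)$ with $n\ge3$, and let $a\in G$ be diagonal and non-central.
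Suppose that $w$ and $v$ do not commute, and that Theorem \ref{main} holds for
$\SL_m(K)$ whenever $2\le m<n$. Then $\Phi_a$ is dominant.
\end{lemma}

\begin{proof}
Write matrices in block form with respect to $K^n=V_1\oplus V_2$, where
$V_1=K^2$ and $V_2=K^{n-2}$. Thus $a=\mathrm{diag}(a_1,a_2)$. Regard
$M=\Hom(V_2,V_1)$ and $M'=\Hom(V_1,V_2)$ as the upper right and lower left
blocks, and set
\[
S=\SL(V_1)\times\SL(V_2),\qquad N=1+M,\qquad Q=NS.
\]
The element $a$ normalises $S$ and $N$, so $\Phi_a(Q^k)\subseteq Qa$. Both $M$
and $M'$ are direct sums of natural modules for $\SL(V_1)$. By Lemma \ref{jac},
the set $\Omega$ of those $y\in S^k$ for which $J_{y,M}$ and $J_{y,M'}$ are
both surjective is dense and open.

Each $a_i$ is a scalar multiple of an element of $\SL(V_i)$, so by hypothesis
$\Phi_a(\Omega)$ is dense in $Sa$. The points of $Q^k$ lying over $y\in S^k$
are the tuples $x=((1+c_i)y_i)_{1\le i\le k}$ with $c=(c_i)\in M^k$. Viewing
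$c$ as a cocycle, we have $g(x)=(1+c(g))\,g(y)$ for all $g\in F$, and hence
\begin{equation}\label{radical}
\Phi_a(x)=\bigl(1+c(w)+\Ad(w(y)a)\,c(v)\bigr)\,\Phi_a(y).
\end{equation}
If $y\in\Omega$, these values fill the coset $N\Phi_a(y)$. The union
$N\Phi_a(\Omega)$ of these cosets is dense in $Qa$.

Suppose that $\Phi_a$ is not dominant. We apply Lemma \ref{normal}(i) with
$X_0=Q^k$ and $Y_0=Qa$. Let $\q$ be the Lie algebra of $Q$. The normal bundle
of $Qa$ is $Qa\times\g/\q$, and the map $X\mapsto(\tr\,X_{11},X_{21})$
identifies $\g/\q$ with $K\oplus M'$. For $x\in Q^k$, let $\Lambda_x$ be the
image of $(d\Phi_a)_x$ in $\g/\q$. By the lemma, there is a non-zero regular
function $\varphi$ on $Qa\times\g/\q$ which vanishes on
$\{\Phi_a(x)\}\times\Lambda_x$ for all $x\in Q^k$. Choose $y\in\Omega$ and
$B\in N\Phi_a(y)$ such that the polynomial $\varphi(B,\cdot)$ is non-zero. Let
\[
\mathcal X=\{x\in Q^k: x\text{ lies over }y\text{ and }\Phi_a(x)=B\}.
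\]
Since $J_{y,M}$ is surjective, (\ref{radical}) shows that
\begin{equation}\label{free}
c(w)\text{ takes every value in }M\text{ as }x\text{ runs over }\mathcal X.
\end{equation}

Let $x\in\mathcal X$. The projection $\g\to M'$, $X\mapsto X_{21}$, is
equivariant for the block upper triangular group, and $N$ acts trivially on
$M'$. So by (\ref{diff}) and the surjectivity of $J_{y,M'}$, the space
$\Lambda_x$ projects onto $M'$. It is a proper subspace of $K\oplus M'$,
because $\varphi(B,\cdot)$ vanishes on it. Hence $\Lambda_x$ is a hyperplane,
with equation
\[
\tr(\xi X)=0,\qquad\text{where }\xi=\begin{pmatrix}1&\nu\\0&0\end{pmatrix}
\]
for a unique $\nu=\nu(x)\in M$. A non-zero polynomial vanishes on only finitely
many hyperplanes, so $\nu$ takes only finitely many values on $\mathcal X$.

Put $W=w(x)$. By (\ref{diff}), the differential sends the coboundary of
$m\in\g$ to
\[
m-\Ad(W)m+\Ad(Wa)m-\Ad(B)m.
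\]
The image of this element in $\g/\q$ lies in $\Lambda_x$. Letting $m$ run over
$M'$, we deduce that the upper right block of
\begin{equation}\label{conj}
\xi-W^{-1}\xi W+a^{-1}W^{-1}\xi Wa-B^{-1}\xi B
\end{equation}
is zero. Write $w(y)=\mathrm{diag}(W_1,W_2)$. Then $W=(1+c(w))\,w(y)$, and the
upper right block of $W^{-1}\xi W$ is $W_1^{-1}(c(w)+\nu)W_2$. Define a linear
map $\sigma:M\to M$ by $\sigma(\eta)=\eta-a_1^{-1}\eta a_2$. The vanishing of
the block in (\ref{conj}) now reads
\[
\sigma\bigl(W_1^{-1}c(w)W_2\bigr)
=(\xi-B^{-1}\xi B)_{12}-\sigma\bigl(W_1^{-1}\nu W_2\bigr).
\]
The matrices $W_1$, $W_2$ and $B$ do not depend on $x\in\mathcal X$, so the
right hand side takes only finitely many values. By (\ref{free}), the left hand
side takes every value in $\sigma(M)$. Hence $\sigma=0$. This means that every
diagonal entry of $a_1$ equals every diagonal entry of $a_2$, so $a$ is
central, a contradiction.
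\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $wv=1$, then the image of $\Phi_a$ lies in the conjugacy class of $a$, which
is not dense. Assume now that $wv\ne1$. We use induction on $d=\dim G$. Passing
to the simply connected cover and then to its simple factors, we may assume
that $G$ is simple and simply connected.

Consider the morphism
\[
\Psi:G^k\times G\to G\times G,\qquad(x,b)\mapsto(\Phi_b(x),b).
\]
Let $\mathcal U$ be the set of points at which the fibre of $\Psi$ has local
dimension at most $(k-1)d$. This set is open by Chevalley's semicontinuity
theorem, and $\Phi_b$ is dominant exactly when $\mathcal U$ meets
$G^k\times\{b\}$. So the set of $b$ for which $\Phi_b$ is not dominant is
closed, and it is clearly invariant under conjugation. The semisimple part of
$a$ lies in the closure of the conjugacy class of $a$. We may therefore assume
that $a\in T$.

If $a$ is central, then the result is Borel's theorem for the word $wv$. If $w$
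and $v$ commute, it is Lemma \ref{commuting}. In the remaining cases, Lemmas
\ref{rankone} and \ref{typeA} deal with the groups of type $A$.

Suppose then that $G$ is not of type $A$, and that $w$ and $v$ do not commute.
Let $\theta$ be the highest root. Every root $\alpha\ne\pm\theta$ satisfies
$\langle\alpha,\theta^\vee\rangle\in\{0,\pm1\}$. Let $H$ be the connected
reductive subgroup generated by $T$ and the root subgroups $U_\alpha$ with
$\langle\alpha,\theta^\vee\rangle$ even, and let $\h$ be its Lie algebra. As
$G$ is not of type $A$, exactly one simple root is not orthogonal to $\theta$.
Hence $H$ is a proper subgroup of $G$ and is semisimple. Since $a\in H$, the
set $\Phi_a(H^k)$ is dense in $H$ by induction.

The root $\theta$ determines a homomorphism $\SL_2(K)\to H$. The weights of
$\SL_2(K)$ on $\g/\h$ are $\pm1$, so all its composition factors on $\g/\h$ are
natural modules. By Lemma \ref{jac}, there exists $x\in H^k$ for which
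$J_{x,\g/\h}$ is surjective. By (\ref{diff}), the differential of $\Phi_a$ at
$x$ induces a surjection $(\g/\h)^k\to\g/\h$ of normal spaces. Lemma
\ref{normal}(ii), with $X_0=H^k$ and $Y_0=H$, now shows that $\Phi_a$ is
dominant.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{finite}]
We use the following standard uniform form of \cite[Lemma 1]{LW}. Given a
morphism of schemes of finite type over $\Z$, there is a constant $C$ such
that, for all $q$ and $j$, every fibre of dimension at most $j$ over an
$\F_q$-point has at most $Cq^j$ points over $\F_q$.

Let $d$ be the relative dimension of $\mathcal G$, and define $\Psi$ and the
open subscheme $\mathcal U\subseteq\mathcal G^k\times\mathcal G$ over $\Z$ as
in the previous proof. Let $a\in\mathcal G(\F_q)$. By Theorem \ref{main},
applied over the algebraic closure of $\F_q$, the complement of $\mathcal U$ in
$\mathcal G^k\times\{a\}$ has dimension at most $kd-1$. Since
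$|\mathcal G(\F_q)|\ge(q-1)^d$, there are at least $(q-1)^{kd}-Cq^{kd-1}$
tuples $x\in\mathcal G(\F_q)^k$ with $(x,a)\in\mathcal U$. At most
$Cq^{(k-1)d}$ of them lie in any one fibre of $\Phi_a$. Here $C$ is independent
of $q$ and $a$. So for large $q$ the map $\Phi_a$ takes at least $q^d/2C$
values on $\mathcal G(\F_q)^k$. As $|\mathcal G(\F_q)|\le(q+1)^d$, this gives
the required bound for large $q$. Decreasing $\delta$ takes care of the
finitely many remaining $q$.
\end{proof}

\noindent{\bf Remark.} Dominance cannot be replaced by surjectivity in Theorem
\ref{main}, as the word $x_1^2$ on $\SL_2(\C)$ shows. The theorem extends at
once to $b\,w\,a\,v\,b'$ for arbitrary $b,b'\in G$. We do not decide the case
of two or more constants in the interior of the word, where our reduction of
the constant to a maximal torus is no longer available.

\end{document}
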